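# Finite totally 2-closed groups: the classification up to cyclic-by-bounded exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group is totally 2-closed if it is 2-closed in every faithful permutation representation. Arezoomand, Iranmanesh, Praeger and Tracey asked for a classification of these groups. We give one, apart from groups having a cyclic normal subgroup of absolutely bounded index. The remaining groups are the direct products of $\mathrm{SL}_2(q)$, or of one specified extension $\mathrm{SL}_2(q).2$, with a cyclic group of coprime order, where $q=p^{2^a}\equiv1\pmod 4$ and $q\ne5,29$.

## 1. Introduction

All groups are finite. The *2-closure* of $G\le \mathrm{Sym}(\Omega)$ is the largest subgroup of $\mathrm{Sym}(\Omega)$ with the same orbits as $G$ on $\Omega\times\Omega$ [W]. Following Holt, a group is *totally 2-closed* if it equals its 2-closure in every faithful action. The best previous results are the following.

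* The soluble totally 2-closed groups are the cyclic groups and the direct products of a generalised quaternion group with a cyclic group of odd order (Abdollahi–Arezoomand [AA]; Abdollahi–Arezoomand–Tracey [AAT]).
* A totally 2-closed group with trivial Fitting subgroup is a direct product of pairwise non-isomorphic groups from a list of six sporadic groups (Arezoomand–Iranmanesh–Praeger–Tracey [AIPT]).

The remaining case, insoluble groups with nontrivial Fitting subgroup, is Question 1 of [AIPT], where the full classification is named as an ultimate goal. Coprime products such as $\mathrm J_1\times C_{13}$ give easy examples. To our knowledge no other examples were known, and no restriction on the composition factors.

For odd $q$, put
$$\mathrm{SL}_2^+(q)=\{\lambda A: A\in \mathrm{GL}_2(q),\ \lambda\in\mathbb F_{q^2},\ \lambda^2\det A=1\}\le \mathrm{SL}_2(q^2).$$
This is the double cover of $\mathrm{PGL}_2(q)$ with a unique involution. Call $q$ *admissible* if $q=p^{2^a}$ with $p$ prime and $a\ge0$, $q\equiv1\pmod4$, and $q\neq5,29$.

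**Theorem A.** *Let $G$ have a normal subgroup isomorphic to $\mathrm{SL}_2(q)$, with $q\ge5$ odd. Then $G$ is totally 2-closed if and only if $q$ is admissible and*
$$G\cong \mathrm{SL}_2(q)\times C\quad\text{or}\quad G\cong \mathrm{SL}_2^+(q)\times C,$$
*where $C$ is cyclic of order coprime to $q(q^2-1)$.*

**Theorem B.** *There is an absolute constant $c$ such that every totally 2-closed group either is one of the groups in Theorem A or has a cyclic normal subgroup of index at most $c$.*

A cyclic normal subgroup of a perfect group is central, and its order is bounded by that of the Schur multiplier of the quotient. This gives:

**Corollary C.** *Apart from the groups $\mathrm{SL}_2(q)$ with $q$ admissible, there are only finitely many perfect totally 2-closed groups. Apart from the corresponding groups $\mathrm{PSL}_2(q)$, only finitely many nonabelian simple groups occur as composition factors of totally 2-closed groups.*

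Theorem A also settles the group $\mathrm{SL}_2^+(9)$ of order 1440, left open at the end of [AIPT]. Theorem B uses the classification of finite simple groups. We do not compute $c$ or list the exceptional groups, so that part of the problem remains open.

From [AIPT] we use only the necessary condition quoted above; Section 8 records two corrections to that paper. It is stated in [AAT] that the Fitting subgroup $F(G)$ of a totally 2-closed group is totally 2-closed. We could not verify the proof, which identifies an $F(G)$-set with its conjugates under $G$, and we do not use this statement.

## 2. Coset systems

Groups act on the right, and $H_G$ denotes the core of $H$ in $G$. A *family* is a nonempty conjugation-invariant set of subgroups. It is *faithful* if its intersection is trivial. A *coset system* on a family is a choice of a coset $Kx_K$ for each member $K$, such that any two chosen cosets meet.

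Let $G$ act on $\Omega$. A permutation $\sigma$ lies in the 2-closure exactly when it agrees on each pair of points with some element of $G$. This says that the sets $\{g:\alpha^g=\alpha^\sigma\}$ are pairwise meeting cosets of the stabilisers $G_\alpha$. Two cosets of one subgroup that meet are equal, so we obtain a coset system on the family of stabilisers. Conversely, such a system defines a map preserving all orbits on pairs, and this map is a permutation. It is induced by $g$ exactly when $g$ lies in all the cosets. Hence:

**Lemma 2.1.** *A group is totally 2-closed if and only if every coset system on a faithful family has a common element.*

It follows that direct factors of totally 2-closed groups are totally 2-closed. So is a direct product of two totally 2-closed groups of coprime orders, because all its subgroups split as products.

A *twist* is a coset system in which $x_K\notin K$ for some $K$. A subgroup $H$ *absorbs* the twist if every conjugate of $H$ meets every chosen coset.

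**Lemma 2.2.** *Let $G$ be totally 2-closed.*

1. *The subgroups absorbing a given twist have nontrivial intersection.*
2. *If $M\trianglelefteq G$, $M=H^gK$ for all $g\in G$, and $H_G\cap K_G=1$, then $M=H_G\times K_G$. In particular, if $K$ and $HK$ are normal and $H\cap K=1$, then $H$ is normal.*
3. *Every abelian normal subgroup is cyclic.*

Part 2 is a form of Wielandt's dissection argument [W, AAT], and part 3 is also stated in [N].

*Proof.* (1) Otherwise, adjoin the trivial coset of every absorbing subgroup. This gives a coset system on a faithful family. Its common element must be $1$, so $x_K\in K$ for all $K$, a contradiction.

(2) For $x\in M$, the cosets $H^g$ and $K^gx$ form a coset system. Its common element lies in $H_G\cap K_Gx$.

(3) Otherwise there is a noncyclic elementary abelian normal subgroup. Its hyperplanes form a faithful family, and within it any cosets of distinct hyperplanes meet. Choose a nontrivial coset of one hyperplane and the trivial coset of each of the others. These have no common element. ∎

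## 3. Heavy subgroups of simple groups

Let $T$ be a nonabelian simple group. Call $R\le T$ *heavy* if $T$ has a twist, on an $\mathrm{Aut}(T)$-invariant family, that is absorbed by $R^a$ for every $a\in\mathrm{Aut}(T)$. Equivalently, there is a $T$-set with an $\mathrm{Aut}(T)$-invariant set of stabilisers, and an element $\sigma\ne1$ of its 2-closure that preserves every orbit of every $R^a$.

If $K<T$ and $T=KR^a$ for all $a$, then $R$ is heavy: fix $x\notin K$ and use the cosets $K^ax$. In particular $T$ is heavy.

**Lemma 3.1.** *Let $q\equiv1\pmod 4$. Let $U$ be the unitriangular subgroup of $\mathrm{SL}_2(q)$, and let $s=\mathrm{diag}(i,-i)$ with $i^2=-1$. The image of $U\langle s\rangle$ in $\mathrm{PSL}_2(q)$ is heavy.*

*Proof.* Let $\sigma$ be multiplication by $i$ on $(\mathbb F_q^2\setminus0)/\{\pm1\}$. For any basis $u,v$, the element $u\mapsto iu$, $v\mapsto-iv$ agrees with $\sigma$ on all multiples of $u$ and $v$. So $\sigma$ lies in the 2-closure. If $U$ fixes $u$, these elements lie in $U\langle s\rangle$, so $\sigma$ preserves the orbits of this group. All its images under automorphisms are conjugate to it. ∎

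**Lemma 3.2.** *Let $T=\mathrm{PSU}_3(q)$ with $q\ne2,8$. Let $UD$ be a Borel subgroup with Cartan subgroup $D$. Choose a prime $\ell\ne3$ dividing $q+1$, and let $S$ be the Sylow $\ell$-subgroup of $D$. Then $US$ is heavy.*

*Proof.* Such a prime exists because $q\neq 2,8$. Write $D=\langle t\rangle$ and $K=U\langle t^\ell\rangle$. The map $\sigma:Kg\mapsto Ktg$ commutes with $T$. Every pair of cosets is $T$-equivalent to $(K,Kd)$ or $(K,Kdw)$, where $d\in D$ and $w$ represents the nontrivial Weyl element. Now $t^w=t^{-q}\equiv t$ modulo $\langle t^\ell\rangle$, so $t$ agrees with $\sigma$ on these pairs. Finally, every automorphic image of $US$ contains a Sylow $\ell$-subgroup of $UD$, and so meets $Kt$. ∎

For groups of Lie type we use the standard theory in [GLS]. We count the Tits group as sporadic.

**Lemma 3.3.** *Let $T$ be of Lie type in characteristic $p$. In its universal version let $B=UD$ be a Borel subgroup, and put $J=\{d\in D:d^2=1\}$. Suppose that a rank one parabolic subgroup $P>B$ acts on its cosets of $B$ as $\mathrm{PGL}_2(k)$ on the projective line, for some field $k$. If $p$ is odd, suppose also that $J$ acts nontrivially on this line. Then the image of $UJ$ in $T$ is heavy.*

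*Proof.* Let $k_2$ be the quadratic extension of $k$, with conjugation $y\mapsto\bar y$, norm $N$ and trace $\mathrm{Tr}$. The group $P$ acts by Möbius transformations on $\Delta_P=k_2\setminus k$. Inducing these actions gives a $T$-set $Y=\bigsqcup\Delta_{P'}$, where $P'$ runs over the automorphic images of $P$. The stabilisers are the preimages of the nonsplit tori, so they form an $\mathrm{Aut}(T)$-invariant set. Let $\sigma$ be conjugation on each $\Delta_{P'}$.

Take $y\in\Delta_P$ and $y'\in\Delta_{P'}$. Choose an apartment containing $P$ and $P'$; we may take its Cartan subgroup to be $D$. Let $\pm\alpha$ and $\pm\beta$ be the roots of the two Levi factors.

Suppose $\beta=\pm\alpha$. Then the common Levi factor acts in the same way on $\Delta_P$ and $\Delta_{P'}$. The transformation $x\mapsto(ax+b)/(cx-a)$ sends $y$ to $\bar y$ when $b=cN(y)-a\mathrm{Tr}(y)$. This equation and the one for $y'$ have a common nonzero solution over $k$. The determinant is $-N(a-cy)\ne0$. So some group element agrees with $\sigma$ on $y$ and $y'$.

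Suppose $\beta\ne\pm\alpha$. One of the root groups $U_{\pm\alpha}$ lies in the unipotent radical of $P'$. It acts trivially on $\Delta_{P'}$ and, in a suitable coordinate, as all translations by $k$ on $\Delta_P$. The same holds with $P$ and $P'$ exchanged. Some $j\in J$ acts as $x\mapsto-x$ on both sets: take $j=1$ if $p=2$, and otherwise use the fact that $J$ is not a union of two proper subgroups. Since $\bar y=-y+\mathrm{Tr}(y)$, the product of $j$ and two root elements agrees with $\sigma$ on $y$ and $y'$.

Thus $\sigma$ lies in the 2-closure. Given any Borel subgroup, choose an apartment containing it and $P$. The corresponding conjugate of $UJ$ contains one of $U_{\pm\alpha}$ and an element acting as $x\mapsto -x$. It therefore contains an element sending $y$ to $\bar y$. ∎

Let $\mathcal E$ be the finite set consisting of:

* the sporadic groups;
* the groups $A_n$ with $n<450$;
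* $\mathrm{PSU}_3(8)$;
* the remaining groups with an exceptional Schur multiplier [GLS, §6.1], namely $L_3(2)$, $L_3(4)$, $U_4(2)$, $U_4(3)$, $U_6(2)$, $\mathrm{Sp}_6(2)$, $\Omega_7(3)$, $\Omega_8^+(2)$, $\mathrm{Sz}(8)$, $G_2(3)$, $G_2(4)$, $F_4(2)$ and ${}^2E_6(2)$.

**Proposition 3.4.** *Let $L$ be quasisimple with $Z(L)\ne1$, and put $T=L/Z(L)$. Suppose that $T\notin\mathcal E$ and that $T$ is not $\mathrm{PSL}_2(q)$ with $q\equiv1\pmod4$. Then some heavy subgroup of $T$ lifts to $L$, that is, it is the image of a subgroup meeting $Z(L)$ trivially.*

*Proof.* *Alternating groups.* If $n$ is odd, an $n$-cycle generates a transitive subgroup of odd order. This subgroup is heavy and lifts.

If $n\ge450$ is even, write $n=22a+24b$ with $a,b\ge5$, and put
$$R=(M_{22}\wr A_a)\times(M_{24}\wr A_b).$$
Let $\sigma$ be inversion on the set of 3-cycles. Any two 3-cycles are inverted by a common double transposition, so $\sigma$ lies in the 2-closure. The groups $M_{22}$, $M_{24}$, $A_a$ and $A_b$ are 3-transitive, so $R$ induces a transposition on every 3-subset. Hence $R$ is heavy.

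The group $M_{24}$ has trivial multiplier, so it lifts to $2.A_n$, and so does its subgroup $M_{22}$. Each top group is diagonal in an even number of alternating groups with disjoint supports. Their double covers form a central product in which the diagonal kills the centre, so the top groups lift too. Lifts of perfect subgroups are unique, and lifts of commuting perfect subgroups commute. These lifts therefore generate a lift of $R$.

*Lie type.* Here $L$ is a quotient of the universal version, and $p\nmid|Z(L)|$. In rank one there are two cases. If $q\equiv3\pmod4$, then $\mathrm{PSL}_2(q)$ is the product of a Borel subgroup of odd order and a dihedral subgroup of coprime order $q+1$. If $T=\mathrm{PSU}_3(q)$, Lemma 3.2 gives a heavy subgroup of order prime to $|Z(L)|=3$.

In higher rank with $p=2$, there is a rank one Levi factor of type $A_1$. So $U$ is heavy by Lemma 3.3, and it lifts.

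Now let $p$ be odd and the rank at least two. The group $\mathrm{Sp}_4(q)$ is transitive on the unit vectors of the natural $\mathrm{SU}_4(q)$-module. So the vector stabiliser $\mathrm{SU}_3(q)$ works for $T=\mathrm{PSU}_4(q)$.

The groups $\mathrm{Sp}_4(q)$ and $\mathrm{SU}_5(q)$ have a Levi factor $\mathrm{GL}_2(k)$, with $|k|=q$ and $q^2$ respectively. Every other universal group with nontrivial centre has a Levi subgroup with derived group $\mathrm{SL}_3(k)$, which contains $\mathrm{GL}_2(k)$. In each case this $\mathrm{GL}_2(k)$ and its element $\mathrm{diag}(-1,1)$ verify the hypotheses of Lemma 3.3. In $L$, take a complement $J_0$ to the central part of the elementary abelian image of $J$. Then $UJ_0$ is the required lift. ∎

## 4. Proof of Theorem A

Write $L=\mathrm{SL}_2(q)$, $q=p^f$ and $z=-1$. For $q\equiv1\pmod4$, let $\Gamma$ be the odd part of $\mathbb F_q^\times$. Let $H_1\le L$ be cyclic of order $(q+1)/2$, and let $H_2=U{:}\Gamma$ be a point stabiliser of $L$ on
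$$\Sigma=(\mathbb F_q^2\setminus0)/\Gamma.$$
The $L$-orbit of a pair $(u\Gamma,v\Gamma)$ is determined by $\det(u,v)\Gamma$ if $u,v$ are independent, and by their ratio modulo $\Gamma$ otherwise.

We use Dickson's theorem [H, II.8.27]. A subgroup of $\mathrm{PGL}_2(q)$ that fixes no projective point is a cyclic or dihedral $p'$-group, one of $A_4,S_4,A_5$, or a subfield group $\mathrm{PSL}_2(q_0)$ or $\mathrm{PGL}_2(q_0)$.

### Sufficiency

Let $q$ be admissible. It suffices to treat $G=L$ and $G=\mathrm{SL}_2^+(q)$. Take a coset system $(Kx_K)$ on a faithful family.

Some member omits the unique involution $z$. It has odd order, so it lies in a conjugate of a group $H\in\{H_1,H_2\}$. Enlarging cosets extends the system to all conjugates of $H$. These are all $L$-conjugate, and their chosen cosets lie in a single coset of $L$. We may multiply the whole system on the right by any element of $G$, so assume that they lie in $L$.

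**Step 1: $L$ is 2-closed on the cosets of $H$.**

Let $H=H_1$. View $L/\langle z\rangle$ as $\Omega_3(q)$. The cosets of $H\langle z\rangle$ form the set $\Xi$ of vectors of a fixed nonzero norm with anisotropic perpendicular plane. An element of the 2-closure on $\Xi$ preserves inner products, so it extends to an isometry $g$.

Every nondegenerate plane $n^\perp$ contains $q\pm1$ vectors of $\Xi$ and is spanned by two of them. So $g$ agrees on $n^\perp$ with an element of $\Omega_3(q)$. Thus $g\in\Omega_3(q)\cup r_n\Omega_3(q)$, where $r_n$ is the reflection in $n$. Two choices of $n$ with norms in different square classes give $g\in\Omega_3(q)$.

We may therefore assume that all $x_{H^g}\in\{1,z\}$. These values are equal, since $z$ is not a product of two elements of odd order. This proves Step 1 for $H_1$.

Let $H=H_2$, and let $\sigma$ lie in the 2-closure on $\Sigma$. It commutes with scalars, and we may assume that it fixes $e_1\Gamma$ and $e_2\Gamma$. It then sends $(xe_1+e_2)\Gamma$ to $(\phi(x)e_1+e_2)\Gamma$, where $\phi(0)=0$ and
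$$\frac{\phi(x)-\phi(y)}{x-y}\in\Gamma\qquad(x\ne y).$$
McConnel's theorem [M] states that, for a proper subgroup $\Gamma<\mathbb F_q^\times$, every such map has the form $\phi(x)=\gamma x^{p^j}$, where $\gamma\in\Gamma$, $0\le j<f$, and $|\mathbb F_q^\times:\Gamma|$ divides $p^j-1$.

Since $f$ is a power of 2, $j>0$ would force the 2-part of $q-1$ to divide $\sqrt q-1$. This is false, so $j=0$. Compose $\sigma$ with a suitable $\mathrm{diag}(t,t^{-1})$, $t\in\Gamma$, to get $\gamma=1$. Then $\sigma=1$.

**Step 2: the other cosets.**

By Step 1 we may assume that all $x_{H^g}=1$. We show that $x_K\in K$ for every $K$. We have
$$x_K\in M:=\bigcap_gKH^g.$$
Here $M$ is the largest subgroup with the same orbits as $K$ on the cosets of $H$. Thus $|M:K|$ divides $|M\cap H^g|$ for every $g$. We may suppose that $M\ne K$. Let $\ell$ be a prime dividing $|M:K|$; it is odd.

Let $H=H_1$. Then $M$ meets nontrivially each of the $q(q-1)/2$ conjugates of $H$, and these intersect pairwise trivially. So the image of $M\cap L$ in $\mathrm{PSL}_2(q)$ has order greater than $q(q-1)$. Every proper subgroup of $\mathrm{PSL}_2(q)$ has index greater than $(q+1)/2$, so $L\le M$. Now $L=(K\cap L)H$, and the same index bound gives $L\le K$. Hence $M=K$, a contradiction.

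Let $H=H_2$. Every projective point is then fixed by an element of order $\ell$ in $M$. Suppose first that $M$ fixes no point, and apply Dickson's theorem to its image.

* In a cyclic or dihedral group, in $A_4$ and in $S_4$, the elements of order $\ell$ fix at most eight points in total. This is too few.
* In $A_5$ they fix at most twenty points, which forces $q=9$. Then $|M:K|=3$, but $A_5$ has no subgroup of index 3.
* In a proper subfield group, their fixed points lie all inside or all outside the subline.

So $L\le M$, and $L=(K\cap L)H$ with $K\cap L<L$. The image of $K\cap L$ is transitive on the projective line and has odd index. Its order is therefore divisible by $2(q+1)$, and it must be $A_4$, $S_4$ or $A_5$. This gives $q\in\{5,9,29\}$. The values 5 and 29 are excluded, and $A_5$ has even index in $\mathrm{PSL}_2(9)$.

Hence $M$ fixes a point, say the one fixed by $U$. In its action on the affine line, the points with nontrivial stabiliser form at most one orbit of its translation subgroup. So $U\le M$. An opposite conjugate of $H$ shows that $p\nmid|M:K|$, so $U\le K$.

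Consequently there is a subgroup $\Lambda\le\mathbb F_{q^2}^\times$ such that the conjugates of $K$ are the groups
$$K_\omega=\{g\in G_\omega:\text{the eigenvalue of $g$ on $\omega$ lies in }\Lambda\},\qquad\omega\in\mathbb P^1(\mathbb F_q).$$
Since $M\subseteq KH$, the chosen coset of $K_\omega$ consists of the elements with eigenvalue in $\gamma_\omega\Lambda$, for some $\gamma_\omega\in\Gamma$. Two chosen cosets share an element of determinant 1, so $\gamma_\omega\gamma_{\omega'}\in\Lambda$ whenever $\omega\ne\omega'$. Using three points gives $\gamma_\omega^2\in\Lambda$. As $|\Gamma|$ is odd, $\gamma_\omega\in\Lambda$. Thus $x_K\in K$, and $G$ is totally 2-closed.

### Necessity

Let $G$ be totally 2-closed, with $L\trianglelefteq G$.

Suppose $q\equiv3\pmod4$, $q=5$ or $q=29$. Then $L=HK$ for subgroups of coprime orders
$$(|H|,|K|)=(q(q-1)/2,\ 2(q+1)),\quad(5,24),\quad(203,120)$$
respectively. This contradicts Lemma 2.2(2).

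If $f$ is not a power of 2, take a nontrivial field automorphism of odd order. It acts trivially on the cyclic 2-group $\mathbb F_q^\times/\Gamma$. So it lies in the 2-closure of $L$ on $\Sigma$, but it is not induced by an element of $L$. The conjugates of $H_2$ form a faithful family in $G$, so this contradicts Lemma 2.1. Hence $q$ is admissible.

Put $D=C_G(L)$, and pull the twist of Lemma 3.1 back from $LD/D$ to $G$. If $d\in D$ has order 4, this twist is absorbed by $L$ and by $U\langle sd\rangle$. The latter group omits $z$, so its core meets $L$ trivially. This contradicts Lemma 2.2(1).

So $D$ has elementary abelian Sylow 2-subgroups. By Gaschütz's theorem $\langle z\rangle$ has a complement in $D$, and so $z\notin C:=O^2(D)$. If $C$ contained an involution $d$, Lemma 2.2(2) would make $\langle zd\rangle$ normal in $G$, contrary to Lemma 2.2(3). So $|C|$ is odd. The same two statements show that a Sylow 2-subgroup of $D$ is normal and cyclic. Thus $D=\langle z\rangle\times C$.

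Since $\mathrm{Out}(L)$ is abelian, $G/L$ has a normal Hall $2'$-subgroup $M/L$. A minimal supplement $H$ to $L$ in $M$ satisfies $H\cap L\le\Phi(H)$, so it has odd order. Lemma 2.2(2) gives $M=L\times H_G$, so $M=L\times C$.

Let $G_0$ be the product of $L$ and a Sylow 2-subgroup of $G$. It complements $C$, so $G=G_0\times C$ by Lemma 2.2(2). The factor $C$ is totally 2-closed of odd order, hence cyclic [AAT]. If $x\in L$ and $y\in C$ had the same prime order, then $\langle xy\rangle$ would be normal by Lemma 2.2(2), which is absurd. So $|C|$ is coprime to $|L|$.

Likewise, an involution in $G_0\setminus L$ would generate a normal subgroup and centralise $L$. So $z$ is the only involution, and $G_0$ has generalised quaternion Sylow 2-subgroups. It follows that $|G_0:L|\le2$. Among the index two overgroups of $\mathrm{PSL}_2(q)$ in its automorphism group, only $\mathrm{PGL}_2(q)$ has dihedral Sylow 2-subgroups. Hence $G_0$ is $L$ or $\mathrm{SL}_2^+(q)$. ∎

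## 5. Tight pairs and their components

Total 2-closure does not pass to quotients. We use a weaker property that supports induction.

Let $Z$ be a cyclic normal subgroup of $G$. For a prime $r$ dividing $|Z|$, let $Z_r$ be its subgroup of order $r$. Call $(G,Z)$ *tight* if, for every twist whose subgroups all contain $Z$, some $Z_r$ lies in every subgroup absorbing the twist.

**Lemma 5.1.** *If $G$ is totally 2-closed with abelian socle, and $Z$ is a maximal abelian normal subgroup, then $(G,Z)$ is tight. Moreover, every tight pair $(G,Z)$ has the following properties.*

1. *$(G,Z')$ is tight for every cyclic normal subgroup $Z'\ge Z$.*
2. *If $M\trianglelefteq G$, $G=MC$ and $M\cap C=Z$, then $(C,Z)$ is tight.*
3. *Every nontrivial normal subgroup meets $Z$ nontrivially, and every abelian normal subgroup is cyclic.*
4. *Let $Z\le N_0<N$ be normal subgroups with $N/N_0\cong T^k$, and let $R\le T$ be heavy. Say that $H\le N$ **covers** $R$ if each of its $k$ projections contains an automorphic image of $R$. Then some $Z_r$ lies in every subgroup covering $R$.*

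*Proof.* For the first assertion, $Z$ is cyclic and contains the socle. The intersection in Lemma 2.2(1) is normal, so it contains some $Z_r$.

Part 1 is immediate. For part 2, a twist $(Kx_K)$ of $C$ gives a twist $(KMx_K)$ of $G$. Every subgroup absorbing the first absorbs the second.

For part 3, suppose that $H\neq 1$, $H\cap Z=1$ and $HZ\trianglelefteq G$. Then $H$ absorbs the twist consisting of a single coset $Zh$ with $1\ne h\in H$, a contradiction. Apply this to a normal subgroup $H$, and to a complement $H$ of $A\cap Z$ in a noncyclic elementary abelian normal subgroup $A$.

For part 4, pull back the family witnessing heaviness along each of the $k$ projections. Use the given twist in the first coordinate and trivial cosets in the others. Cosets from different coordinates meet, so this is a twist of $G$. Every subgroup covering $R$ absorbs it. ∎

For the rest of Sections 5 and 6, $(G,Z)$ is tight and $Z$ is a maximal abelian normal subgroup. Parts 1 and 3 allow this choice. Let $E$ be the product of the components of $G$. Then $E$ centralises $Z$, and $Z(E)\le Z$.

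**Proposition 5.2.** *Let $L$ be a component, $T=L/Z(L)$, and $\Omega$ the set of components isomorphic to $L$. Put $k=|\Omega|$.*

1. *Either $T\in\mathcal E$, or $L\cong\mathrm{SL}_2(q)$ with $q\equiv1\pmod4$.*
2. *If $k>1$, then $k$ is odd, $G$ is transitive on the unordered pairs from $\Omega$, $T\in\mathcal E$, and $\mathrm{Aut}(T)$ splits over $T$.*

*Proof.* All members of $\Omega$ have the same centre, and it is nontrivial by Lemma 5.1(3). Put $N=\langle\Omega\rangle Z$, so that $N/Z=T_1\times\dots\times T_k$.

If a heavy subgroup lifts to $L$, take the product of one lift in each component. This product meets $Z$ trivially, contrary to Lemma 5.1(4). Proposition 3.4 now gives part 1. In particular $|Z(L)|$ divides 12.

Let $k>1$. A quasisimple group whose centre is cyclic of prime-power order has an automorphism inverting its centre ([GLS, Theorems 2.5.12 and 6.3.1]; see [BF, Proposition 2]). For $r$ dividing $|Z(L)|$, work modulo the $r'$-part of $Z(L)$. The common centre then has order 2, 3 or 4, so isomorphisms between components can be chosen to act on it as either $+1$ or $-1$. Thus any two components, and any three if $r=3$, have a full diagonal subgroup meeting the centre trivially. For $r\nmid|Z(L)|$, the whole group $\langle\Omega\rangle$ omits $Z_r$. We obtain:

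> $(\dagger)$ For every matching on $\Omega$ and every $r$, some subgroup of $N$ omits $Z_r$ and has an image in $T^k$ containing a full diagonal on each matched pair.

By Lemma 5.1(4) with $R=T$, every nonempty $G$-invariant subset of $\Omega$ therefore has odd size. So $G$ is transitive on $\Omega$ and $k$ is odd.

Suppose that $G$ has more than one orbit on unordered pairs. Choose an orbit $\Lambda$ whose complementary graph is connected: take a disconnected orbit if there is one, and any orbit otherwise. A connected vertex-transitive graph has a matching missing at most one vertex [GR, Theorem 3.5.1]. Fix such a matching disjoint from $\Lambda$.

For each $e=\{i,j\}\in\Lambda$ and each isomorphism $\varphi:T_i\to T_j$, put
$$K_{e,\varphi}=\{x\in T^k:x_j=\varphi(x_i)\}.$$
Subgroups belonging to different edges have product $T^k$. Fix $e_0=\{1,2\}\in\Lambda$ and $1\ne x\in T_1$. Choose the cosets $K_{e_0,\varphi}x$, and trivial cosets for all other edges. Their preimages form a twist.

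In every translate of our matching, some end of $e_0$ is matched to a vertex outside $e_0$. So all the subgroups given by $(\dagger)$ absorb this twist, contradicting tightness. Hence $G$ is transitive on pairs.

For odd $r$, partitioning $\Omega$ into pairs and one triple gives a subgroup that omits $Z_r$ and covers $T$. So $|Z(L)|$ is even, and $T\ne\mathrm{PSU}_3(8)$.

Suppose $T=\mathrm{PSL}_2(q)$ with $q\equiv1\pmod4$. Work modulo the odd part of the centre, and use the notation of Lemma 3.1 in each component. The elements $s_1s_j$ are commuting involutions, and
$$U_1\cdots U_k\langle s_1s_2,\dots,s_1s_k\rangle$$
omits $Z_2$ and covers the heavy subgroup of that lemma. Together with the subgroups just found for odd $r$, this contradicts Lemma 5.1(4).

Thus $T\in\mathcal E\setminus\{A_6,\mathrm{PSU}_3(8)\}$, and $T$ has nontrivial multiplier. For all such $T$, the group $\mathrm{Aut}(T)$ splits over $T$ [LMM, Atlas]. ∎

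## 6. Extraspecial normal subgroups

Fix a prime $r$ and put $P=O_r(C_G(Z))$. Every characteristic abelian subgroup of $P$ lies in $Z$. By P. Hall's theorem [H, III.13.10], an $r$-group whose characteristic abelian subgroups are cyclic and central is the central product of its centre with a trivial or extraspecial group. The latter can be taken of exponent $r$ if $r$ is odd.

Let $P_0$ consist of the elements of $P$ with $x^r=1$ if $r$ is odd, or with $x^4=1$ if $r=2$. Then $P_0\trianglelefteq G$ and $P_0Z=PZ$. Put
$$V=V_r=PZ/Z,\qquad |V|=r^{2m},$$
and let $Q\le\mathrm{GL}(V)$ be the group induced by $G$. Assume that $V\ne0$.

Commutation gives a nondegenerate alternating form on $V$, which $Q$ preserves up to scalars. There are two cases.

* In the *orthogonal case*, $r=2$ and $|Z|\equiv2\pmod4$. Squaring gives an invariant quadratic form, and we call the totally singular subspaces *null*.
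* Otherwise we are in the *symplectic case*. We call the totally isotropic subspaces *null*, and all vectors *singular*.

Every null subspace is the image of an elementary abelian subgroup of $P_0$ meeting $Z$ trivially. We call such a subgroup a *lift*.

**Lemma 6.1.**

1. *If $W$ is null, every $Q$-orbit of 1-spaces has a member in $W^\perp$.*
2. *In the orthogonal case the form has minus type. In both cases, every orbit of 1-spaces has length greater than $|V|^{1/2}/3$, and greater than $|V|^{1/2}$ if its members are singular.*
3. *There is an absolute constant $c_0$ such that, if $|V|>c_0$, then $V$ is irreducible for $Q$ and homogeneous for every normal subgroup of $Q$.*

*Proof.* (1) Suppose that an orbit misses $W^\perp$. For $\langle v\rangle$ in this orbit, let $K_v$ be the preimage of $v^\perp$ in $PZ$. A lift $H$ of $W$ satisfies $K_vH^g=PZ$ for all $v$ and $g$. So $H$ absorbs the twist $(K_vx)$, where $x\in PZ$ lies outside some $K_v$. This contradicts tightness.

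(2) Take $W$ maximal null. In plus type, $W^\perp=W$ misses all nonsingular vectors, contrary to part 1. In the other cases, a given singular 1-space lies in $W^\perp$ for a proportion $1/(r^m+1)$ of the choices of $W$. For a nonsingular 1-space the proportion is $3/(2^m+1)$. Now apply part 1.

(3) If $V$ is reducible, taking perpendicular spaces gives a nonzero invariant subspace of dimension at most $m$. By part 2 it has no nonzero singular vector. So it has at most three 1-spaces, and $|V|$ is bounded.

Suppose a normal subgroup has $t>1$ homogeneous components, each of size $u$. Then $tu>u^{t/2}/3$, which bounds $|V|=u^t$ if $t\ge3$. If $t=2$, the two components are either perpendicular or both totally isotropic.

In the symplectic case, the graph of a suitable map between them is a maximal null subspace meeting both trivially. This contradicts part 1. In the orthogonal case, two perpendicular isometric summands force plus type. So do two isotropic summands: the quadratic form is additive on each, and hence vanishes on each by irreducibility under its stabiliser. ∎

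Assume now that $|V|>c_0$. For a nonabelian $X\trianglelefteq Q$, write
$$V=D\otimes_FF^a,$$
where $D$ is an irreducible $\mathbb F_rX$-module, $F=\mathrm{End}_X(D)$ and $e=\dim_FD\geq 2$. For $0\ne v\in D$, let $n(v)$ be the number of $Q$-images of $v\otimes F^a$. The group $C_Q(X)$ stabilises this subspace, so $n(v)\le|Q:C_Q(X)|$. Counting 1-spaces in these images gives
$$3n(v)>|F|^{a(e/2-1)}\ge2^{e/2-1}.\tag{1}$$
If $v\otimes F^a$ contains a nonzero singular vector, we have the sharper bound
$$n(v)\,\frac{|F|^a-1}{r-1}>|F|^{ae/2}.\tag{2}$$

Let $A$ be a maximal abelian normal subgroup of $Q$, and put $Q_0=C_Q(A)$. By homogeneity $\mathbb F_r[A]$ is a field, say of degree $f$. So $A$ and $Q/Q_0$ are cyclic, and $|Q:Q_0|\le f$. Hall's theorem shows that the generalised Fitting subgroup of $Q_0$ is
$$F^*(Q_0)=AX_1\cdots X_h,$$
where the *pieces* $X_i$ are commuting nonabelian normal subgroups of $Q$. A piece $X$ is of one of two kinds:

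* an $\ell$-group with $|X:Z(X)|=\ell^{2n}$, $|Z(X)|\le\ell^2$ and $e=\ell^n$;
* a product of $t$ conjugate components with simple quotient $T$, and $e=e_0^t$, where $e_0\ge2$ is the degree of an irreducible projective representation of $T$.

The centraliser in $Q_0$ of all the pieces is $A$.

**Lemma 6.2.** *For a piece $X$, the index $|Q:C_Q(X)|$ is absolutely bounded in each of the following cases: $X$ is an $\ell$-group; $T$ is of Lie type in characteristic other than $r$; or $r=2$ and $T$ is alternating. For any other piece it is bounded in terms of $|T|$.*

*Proof.* For an $\ell$-group we have $|\mathrm{Aut}(X)|\le\ell^{(2n+2)^2}$, so (1) bounds $\ell^n$. For the other pieces, (1) gives
$$2^{e_0^t/2-1}<3\,|\mathrm{Aut}(T)|^t\,t!.$$
This bounds $t$ in terms of $|T|$. In cross characteristic, the Landazuri–Seitz bounds [LS] give $\log|\mathrm{Aut}(T)|=O((\log e_0)^2)$. So $e_0$, $t$ and $|T|$ are bounded.

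Let $r=2$ and $T=A_n$ with $n$ large. Then $e_0\ge n-2$, so $t=1$ and $e=O(n\log n)$. By James [J], for large $n$ the only nontrivial irreducible $A_n$-module in characteristic 2 of dimension less than $n(n-5)/4$ is the fully deleted permutation module. In that module $A_{n-2}$ has a one-dimensional fixed space $\langle v\rangle$. Hence $v\otimes F^a=C_V(A_{n-2})$ and $n(v)\le\binom n2$. Now (1) bounds $n$. ∎

**Lemma 6.3.** *The following hold for any value of $|V|$.*

1. *If all composition factors of $G$ have order at most $b$, then $|V|$ is bounded in terms of $b$.*
2. *If $r$ is odd and $Q$ has a normal subgroup $X\cong\mathrm{PSL}_2(q)$ with $q\geq 5$ odd, then $q$ is absolutely bounded.*

*Proof.* We may assume that $|V|>c_0$.

(1) By Lemma 6.2, each $|Q:C_Q(X_i)|$ is at most some $\beta=\beta(b)$. The product of all the pieces has $e\ge2^h$ and centraliser of index at most $\beta^h$. So (1) bounds $h$, and $|Q|=O_b(f|A|)$.

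Now $|A|$ divides $r^f-1$, and $r$ and all prime divisors of $|A|$ are at most $b$. For fixed $r$ and $\ell$, the $\ell$-part of $r^f-1$ is at most a constant times the $\ell$-part of $f$. Thus $|A|=O_b(f)$, and
$$2^f\le|V|<9|Q|^2=O_b(f^4).$$
This bounds $f$ and $|V|$.

(2) If $r\nmid q$, use Lemma 6.2. Otherwise apply Steinberg's tensor product theorem. The module $D$ is a twisted tensor product of symmetric powers of the natural module, of even total degree. Hence $q=|F|^j$ with $e\ge\max(3,2^j)$, and so $e-2\ge j$. Also, every invariant $\mathbb F_r$-bilinear form on $D$ is symmetric. Since $V$ is symplectic, $a\ge2$.

For a highest weight vector $v$, the space $v\otimes F^a$ is the fixed space of a Sylow $r$-subgroup of $X$. So $n(v)\le q+1$, and (2) gives
$$q>|F|^{a(e/2-1)}\ge|F|^{e-2}\ge q,$$
a contradiction. ∎

**Proposition 6.4.** *Suppose that every component of $G$ is normal, and that $V_\ell=0$ for all odd primes $\ell$. Let $r=2$. Then the nonabelian composition factors of $G/E$ have absolutely bounded order.*

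*Proof.* Put $G_1=C_G(EZ)$. The quotient $G/EG_1$ embeds in $\mathrm{Aut}(Z)\times\prod_L\mathrm{Out}(L)$, where $L$ runs over the components. So it is soluble.

An automorphism of $P$ that is trivial on $Z(P)$ and on $V$ is inner. Also $F^*(C_G(Z))=ZPE$, so $C_{G_1}(P)=Z$. Hence $G_1/PZ$ is naturally a normal subgroup of $Q$ with soluble quotient. It suffices to bound the nonabelian composition factors of $Q$, and we may assume that $|V|>c_0$.

Each of these factors occurs in $Q/C_Q(X)$ for some piece $X$. By Lemma 6.2, it remains to exclude a piece $X$ whose simple factor $T\notin\mathcal E$ is of Lie type in characteristic 2.

**Step 1: a character.** Let $M$ be the preimage of $X$ in $G_1$, and put $M_0=P_0M^\infty$, where $M^\infty$ is the last term of the derived series. Then $M_0/P_0$ is a perfect central extension of $T^t$. Its centre and its multiplier have odd order.

Let $\theta$ be a faithful irreducible character of $P_0$. It vanishes off $Z(P_0)$ and is $M_0$-invariant. The obstruction to extending it to $M_0$ lies in the multiplier of $M_0/P_0$. This obstruction has 2-power order, because $P_0$ is a 2-group [I, Chapter 11]. So $\theta$ has an extension $\chi$.

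The extension is unique because $M_0/P_0$ is perfect. It therefore has the same field of values as $\theta$. This field is $\mathbb Q$ or $\mathbb Q(i)$, according as $|Z(P_0)|$ is 2 or 4.

**Step 2: lifting a Sylow 2-subgroup.** Let $U$ be a Sylow 2-subgroup of $M_0/P_0$. Put $B=U$ unless $T=\mathrm{PSU}_3(q)$. In that case let $B=US$, where $S$ is the product of the $t$ subgroups of odd order given by Lemma 3.2. Let $W$ be any maximal $B$-invariant null subspace.

We claim that $U$ acts trivially on $W^\perp/W$. A symplectic module with no nonzero isotropic submodule is semisimple, so a normal 2-subgroup acts trivially on it. This proves the claim in the symplectic case.

In the orthogonal case, let $I$ be a maximal isotropic $B$-submodule of $W^\perp/W$. The quadratic form is additive and injective on $I$, so $\dim I\le1$. As before, $U$ is trivial on $I^\perp/I$. Each element of $U$ therefore acts on $W^\perp/W$ either trivially or as the reflection in $I$. Since $X$ is perfect, its elements have Dickson invariant zero, and passing to $W^\perp/W$ preserves this invariant. The claim follows.

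Let $H_0$ be a lift of $W$. All lifts are $P_0$-conjugate, so the normaliser $N$ of $H_0$ in the preimage of $B$ maps onto $B$. Let $\Phi$ be the fixed space of $H_0$ in a module affording $\chi$. The group $(N\cap P_0)/H_0$ has centre $Z(P_0)$ and central quotient $W^\perp/W$, and it acts faithfully and irreducibly on $\Phi$.

Let $g$ lie in the normal Sylow 2-subgroup $N_2$ of $N$. By the claim, $g$ induces an inner automorphism of $(N\cap P_0)/H_0$. After multiplication by an element of $N\cap P_0$, it acts on $\Phi$ as a scalar $\zeta$. Now
$$\zeta\dim\Phi=\frac1{|H_0|}\sum_{x\in H_0}\chi(gx),$$
so $\zeta$ is a root of unity in the field of values of $\theta$. All such scalars are supplied by $Z(P_0)$.

Hence the kernel of $N_2$ on $\Phi$ maps onto $U$. It is normal in $N$, contains $H_0$, and meets $Z$ trivially. Multiplying it by a Hall $2'$-subgroup of $N$ gives a group $H$ mapping onto $B$. We have $H\cap Z=1$: in the unitary case, the odd part of $M_0\cap Z$ is a 3-group, whereas $3\nmid|S|$.

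Unless $T$ is a Suzuki group, $H$ covers a heavy subgroup by Lemma 3.2 or 3.3. This contradicts Lemma 5.1(4).

**Step 3: Suzuki groups.** Let $T=\mathrm{Sz}(q)$. Its nontrivial irreducible modules in characteristic 2 are tensor products of $i\geq 1$ distinct Galois twists of the natural module. Thus $e=4^{it}$ and $|F|\ge q^{1/i}$ for some $i$. A highest weight vector $v$ has $n(v)\le(q^2+1)^t$.

If $it\ge2$, then (1) gives $3(q^2+1)^t>q^{7t/2}$, which is false. So $i=t=1$ and $F=\mathbb F_q$. Now (2) gives $(q^2+1)(q^a-1)>q^{2a}$, so $a=1$.

Hence $V$ is the natural module. Here $X$ has two orbits on nonzero vectors, of lengths $(q^2+1)(q-1)$ and $q(q^2+1)(q-1)$. Neither is the number of nonzero singular vectors of a form of minus type, so we are in the symplectic case. The smaller orbit $\mathcal O$ consists of the vectors spanning points of the Suzuki–Tits ovoid. Each $v\in\mathcal O$ is fixed by a unique Sylow 2-subgroup $U_v$ of $X$.

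In Step 2, choose $W$ to be a $U$-invariant totally isotropic 2-space over $\mathbb F_q$. It contains exactly one ovoid point, namely the one fixed by $U$.

For $v\in\mathcal O$, let $M_v$ be the preimage of $U_v$ in $M$, and let $\tilde v\in P$ be a preimage of $v$. The map $\chi_v(g)=[\tilde v,g]$ is a homomorphism $M_v\to Z_2$. Consider the family of all subgroups
$$\ker(\chi_v\psi),\qquad v\in\mathcal O,\quad1\ne\psi\in\mathrm{Hom}(U_v,Z_2).$$
Fix $v_0\in\mathcal O$, and $x\in P$ with $\chi_{v_0}(x)\ne1$. Choose the cosets containing $x$ when $v=v_0$, and trivial cosets otherwise. Since $v^\perp+v_0^\perp=V$ for $v\ne v_0$, this is a twist.

We show that $H$ absorbs it. It suffices to see that each $\chi_{v_0}\psi$ is nontrivial on $H^g\cap M_{v_0}$ for every $g\in G$. If $v_0\notin W^g$, it is nontrivial on $H_0^g$. If $v_0\in W^g$, then $H^g$ maps onto $U_{v_0}$, and we may take $\tilde v_0\in H^g$. Since $H^g\cap Z=1$, the map $\chi_{v_0}$ is trivial on $H^g$, while $\psi$ is not. So $H$ absorbs the twist, contradicting tightness. ∎

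## 7. Proof of Theorem B

**Proposition 7.1.** *There are an absolute constant $c_1$ and a function $c_2$ such that every tight pair $(G,Z)$ has the following properties.*

1. *Either $G$ has a normal subgroup $\mathrm{SL}_2(q)$ with $q$ odd and $|\mathrm{PSL}_2(q)|>c_1$, or all its nonabelian composition factors have order at most $c_1$.*
2. *If all composition factors of $G$ have order at most $b$, then all its abelian chief factors have order at most $c_2(b)$.*

*Proof.* Choose $c_1$ to exceed the orders of the groups in $\mathcal E$, of the groups in Lemma 6.3(2), and of the factors in Proposition 6.4. We use induction on $|G|$, taking $Z$ maximal. None of the bounds below depends on an earlier step of the induction.

**Case 1: some component is not normal.** Use the notation of Proposition 5.2, and put $M=\langle\Omega\rangle Z$. Choose a complement $O$ to $T$ in $\mathrm{Aut}(T)$. Let $C$ be the preimage of $O\wr S_k$ under the map $G\to\mathrm{Aut}(T)\wr S_k$. Then $G=MC$ and $M\cap C=Z$, so induction applies to $(C,Z)$.

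Since $M/Z\cong T^k$ with $T\in\mathcal E$, we need only show that a normal subgroup $L_0\cong\mathrm{SL}_2(q)$ of $C$, as in part 1, is normal in $G$. Its centre lies in $Z$ by Lemma 5.1(3). So it induces on $\Omega$ either the trivial group or a normal subgroup $\mathrm{PSL}_2(q)$ of $G^\Omega$.

A group that is transitive on unordered pairs and has a normal subgroup $\mathrm{PSL}_2(q)$, with $q>11$ odd, has degree $q+1$ [DM, §§7.7 and 9.4]. As $k$ is odd, $L_0$ acts trivially on $\Omega$. Since $O$ is soluble, $L_0$ centralises $M$. Hence $L_0\trianglelefteq G$.

**Case 2: $V_r\ne0$ for some odd $r$.** The group $P_0$ is extraspecial of exponent $r$, so $\mathrm{Aut}(P_0)=V_r\rtimes\mathrm{GSp}(V_r)$. Let $C$ be the preimage in $G$ of the second factor, and put $M=P_0Z$. Again $G=MC$ and $M\cap C=Z$, so induction applies.

A normal subgroup $\mathrm{SL}_2(q)$ of $C$ as in part 1 has its centre in $Z$. It acts trivially on $V_r$ by Lemma 6.3(2). It therefore centralises $M$ and is normal in $G$. Part 2 follows from Lemma 6.3(1).

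**Case 3: neither of these holds.** Part 1 follows from Propositions 5.2 and 6.4. For part 2, use the normal series
$$1\le Z\le PZ\le G_1\le EG_1\le G$$
from the proof of Proposition 6.4. Lemma 6.3(1) bounds $|G_1:Z|$. The factor $EG_1/G_1$ has no abelian chief factors. The chief factors inside $Z$ have prime order. Those in $G/EG_1$ have prime order, or order at most $|\mathrm{Out}(L)|$ for some component $L$. ∎

*Proof of Theorem B.* Let $G$ be totally 2-closed. By Theorem A we may assume that it has no normal subgroup $\mathrm{SL}_2(q)$ with $q\ge5$ odd.

We first remove the nonabelian minimal normal subgroups, as in [AIPT]. If $M$ is one and $S$ is a Sylow 2-subgroup of $M$, then $G=N_G(S)M$. Lemma 2.2(2) makes $M$ a simple direct factor of $G$. The product of all such factors is totally 2-closed with trivial Fitting subgroup, so it has bounded order [AIPT]. We may therefore assume that $G$ has abelian socle.

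By Proposition 7.1(1), all nonabelian composition factors have order at most $b=c_1$. Let $\pi$ be the set of primes greater than $b$. Then $G$ is $\pi$-separable, so it has a Hall $\pi$-subgroup and a Hall $\pi'$-subgroup. By Lemma 2.2(2) it is their direct product. The $\pi$-factor has odd order, so it is cyclic. Removing it, we may assume that all composition factors have order at most $b$.

Let $Z$ be a maximal abelian normal subgroup. The components have boundedly many isomorphism types. Suppose one type occurs $k>1$ times. The group induced on these components is transitive on unordered pairs, so it has a transitive minimal normal subgroup that is simple or elementary abelian. Thus $k\le\max(b,c_2(b))$, and $|E|$ is bounded. By Lemma 6.3(1), the groups $P_0$ for the primes $r\le b$ also have bounded order.

Let $G_2$ be the centraliser of $E$ and of all these groups $P_0$. It contains $Z$ and has bounded index in $G$. Its subgroup $C_{G_2}(Z)$ centralises $F^*(C_G(Z))$, and so equals $Z$. Hence $G_2/Z$ embeds in $\mathrm{Aut}(Z)$ and is central in $G/Z$.

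We claim that the exponent of $G_2/Z$ divides $b!$. For $g\in G_2$, the element $g^{b!}$ acts as an $\ell$-element on each Sylow $\ell$-subgroup of $Z$, and as a square when $\ell=2$. Suppose it acts nontrivially on such a subgroup, of order $\ell^n$. Then some power $h$ acts on that subgroup as $x\mapsto x^{1+\ell^{n-1}}$, and trivially on the others. Here $n\ge4$ if $\ell=2$.

The normal nilpotent subgroup $\langle h\rangle Z$ then has the modular group of order $\ell^{n+1}$ as its Sylow $\ell$-subgroup. That group has a characteristic subgroup $C_\ell\times C_\ell$, contrary to Lemma 2.2(3). This proves the claim.

Finally, $\mathrm{Aut}(Z)$ is abelian of rank at most $b+1$, so $|G_2:Z|$ is bounded. Hence $|G:Z|$ is bounded. ∎

## 8. Two corrections to [AIPT]

Neither point affects the result from [AIPT] used above.

**The group $\mathrm{SL}_2(9)$.** The last section of [AIPT] reports that every insoluble group of order less than 1440 with nontrivial Fitting subgroup is excluded by a factorisation. Theorem A shows that $\mathrm{SL}_2(9)$, of order 720, is totally 2-closed. Indeed, its core-free subgroups have order 1, 3, 5 or 9, and it has no subgroup of index 3, 5 or 9. So no such factorisation exists.

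**The Lyons group.** The group $\mathrm{Ly}$ is listed in [AIPT] as totally 2-closed, but it is not. Its permutation character on the cosets of $3.\mathrm{McL}$ is multiplicity-free [BL], so the centraliser algebra of this action is commutative. The normaliser $3.\mathrm{McL}{:}2$ yields an involution that centralises the action. Its permutation matrix lies in the centraliser algebra, and therefore commutes with every orbital matrix. This involution lies in the 2-closure. It does not lie in $\mathrm{Ly}$, whose centre is trivial.
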